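\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sea}{\ensuremath{\mathsf{Sea}}}
\newcommand{\cloud}{\ensuremath{\mathsf{Cloud}}}
\newcommand{\river}{\ensuremath{\mathsf{River}}}
\newcommand{\vapor}{\ensuremath{\mathsf{Vapor}}}

\title{The Hydrostructure by Gluing: a Short Proof of the\\
Safety Characterisations for Genome Assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{genome assembly}, a walk of a graph is \emph{safe} if it occurs in every
arc-covering collection of walks of a prescribed type. Cairo, Khan, Rizzi, Schmidt,
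Tomescu and Zirondelli introduced the \emph{hydrostructure} to characterise the safe
walks of a strongly connected graph, both for at most $k$ circular walks and for at
most $k$ walks from $s$ to $t$. From it they derived algorithms that verify and
enumerate safe walks.

We give a shorter, self-contained proof of these characterisations. It rests on the
fact that two walks avoiding a given walk still avoid it when glued at a point outside
its interior. One construction then serves for bridge-like and avertible walks, and for
trivial and non-trivial ones. We also obtain the enumeration bounds without an omnitig
algorithm, macrotigs or any incremental computation. As a by-product, the maximal safe
walks have total length $O(mn)$ in each of these models, for a graph with $n$ nodes and
$m$ arcs.
\end{abstract}

\section{Introduction}

Genome assembly asks for an unknown genome, given short fragments of it. The fragments
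are arranged into a directed graph, in which the genome is a collection of walks
covering all arcs. A graph has many such collections, so an assembler can be certain
only of what they have in common.

\paragraph{Safe and complete algorithms.}
Tomescu and Medvedev~\cite{TM} formalised this as \emph{safety}, and described the safe
walks for one circular genome (the \emph{omnitigs}). The maximal omnitigs can be listed
in $O(mn)$ time~\cite{CMART}, and in output-sensitive linear time by means of
\emph{macrotigs}~\cite{CRTZ}. Obscura Acosta et al.~\cite{AMT} treated an unbounded
number of circular genomes. Cairo et al.~\cite{Hydro} then solved all of the following
models with one structure, the \emph{hydrostructure} of a walk.

\begin{definition}[Safe walks~\cite{Hydro}]
Let $1\le k\le\infty$ and let $s,t$ be nodes. A \emph{solution} is a collection of at
most $k$ walks that together contain all arcs. In the \emph{circular models} these walks
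are circular, and in the \emph{linear models} they lead from $s$ to $t$. A walk $W$ is
\emph{$k$-circular safe}, respectively \emph{$k$-st safe}, if every solution has a member
containing $W$.
\end{definition}

\paragraph{Existing proofs.}
The proof in~\cite{Hydro} first classifies the incidences between the four parts of the
hydrostructure, and deduces from this the strongly connected components of two of them.
It then builds avoiding solutions separately for bridge-like walks, avertible trivial
walks, avertible non-trivial walks, and wings. The fast enumeration also uses the
omnitig algorithm~\cite{CMART}, bounds obtained from macrotigs~\cite{CRTZ}, a
fault-tolerant connectivity oracle~\cite{GIP}, and incremental maintenance of the
hydrostructure and of a flow.

The same authors later gave a streamlined treatment~\cite{Cut} of the node-covering
circular models with $k=1$ and $k=\infty$. It does not address the linear models, for
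which we know no proof other than that of~\cite{Hydro}. Related work on $s$-$t$ covers
concerns acyclic graphs~\cite{DAG}, or subsequences that need not be
contiguous~\cite{ST}.

\section{Contributions}

We reprove the main result of~\cite{Hydro}: the characterisation of the $k$-circular safe
and the $k$-st safe walks of a strongly connected graph for every $k$ (Theorems 5.1, 5.2,
6.1 and 6.2 there), together with its algorithmic consequences (Theorems 4.5, 7.3 and C.1
there). We do not revisit the extensions to subset covering, subset visibility and graphs
that are not strongly connected, which are developed in the appendices of~\cite{Hydro}.

\paragraph{One construction for all walks.}
Each direction of the characterisations comes from one lemma. Lemma~\ref{lem:cut} tells
when a walk is forced, and Lemma~\ref{lem:tours} glues two \emph{tours} that avoid it.
The tours are built in the same way whether or not the walk is bridge-like or trivial,
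and they make the analysis of incidences and components unnecessary. In the circular
models the tours are themselves the avoiding solution. In the linear models every
avoiding solution is an instance of the single formula~\eqref{eq:solution}, wings
included.

\paragraph{Enumeration by a few independent tests.}
Only $O(n)$ arcs can end the essential part of a safe walk, and for each of them a few
calls to the verification algorithm suffice. Nothing is maintained between the calls.
The resulting bounds match or improve those of~\cite{Hydro}, see Table~\ref{tab:results}.
In particular, the output size in the linear models is $O(mn)$, where the bound
in~\cite{Hydro} is $O(n^3)$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Model} & \textbf{Verify (both papers)} & \textbf{Enumerate~\cite{Hydro}}
 & \textbf{Enumerate (here)}\\ \hline
$k$-circular & $O(m)$ & $O(mn)$ & $O(mn)$\\
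$1$-st and $\infty$-st & $O(m)$ & $O(mn+o)$ & $O(mn)$\\
$k$-st & $O(mn)$ & $O(m^2n+o)$ & $O(m^{3/2}n\log^3 m)$\\ \hline
\end{tabular}
\caption{Running times, with $o$ denoting the output size.}
\label{tab:results}
\end{table}

\paragraph{Ideas taken from earlier work.}
The hydrostructure, the criteria for safety, and the route $R^-$, \river{}, $R^+$ of an
avoiding solution are due to~\cite{Hydro}. So is the content of Lemma~\ref{lem:cut},
whose proof there already glues two walks. Closed detours through sibling arcs appear
in~\cite{Cut}, as do the test in Theorem~\ref{thm:compute} and the removal of duplicates
with a suffix tree. Organising the enumeration by the last split arc, with $O(n)$ graph
traversals, follows~\cite{CMART}, and Lemma~\ref{lem:suffixes}(a) is a mirror image of the
Extension Property of~\cite{CRTZ}. Everything we need from these papers is proved here.

\section{Preliminaries}

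\paragraph{Graph Notations.}
Throughout, $G=V\cup E$ is a strongly connected directed graph with $n$ nodes and $m>n$
arcs, so it is not a cycle. It may have loops and parallel arcs. Its nodes and arcs are
its \emph{elements}. A \emph{walk} is a non-empty sequence of elements in which the
successor of an arc is its head, and the successor of a node is an arc leaving it. An
\emph{$x$-$y$ walk} starts in the element $x$ and ends in the element $y$. A \emph{path}
is a walk without repeated elements, and a single element counts as a path. An $x$-$x$
walk with more than one element is \emph{closed}. A \emph{circular} walk is a closed walk
repeated periodically in both directions.

A walk \emph{contains} another if it has it as a contiguous subsequence, and
\emph{avoids} it otherwise. Juxtaposition denotes concatenation. If $P$ ends in the
element in which $Q$ starts, then $P\cdot Q$ is obtained by \emph{gluing}, that is, by
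identifying these two occurrences. ``By symmetry'' means by reversing all arcs and
exchanging $s$ and $t$.

\paragraph{Safety Notations.}
A \emph{join} is a node with at least two incoming arcs, and a \emph{split} is a node with
at least two outgoing arcs. We use two elementary facts and their symmetric versions.
\begin{enumerate}[label=(F\arabic*),nosep]
\item Every closed walk contains a join and a split. Otherwise it could not be entered
or could not be left, and $G$ would be a cycle.
\item If $Xa$ and $La$ are walks ending in an arc $a$, and $L$ has no join, then one of
$X$ and $L$ is a suffix of the other. Indeed, each backward step along $L$ is forced.
\end{enumerate}

\smallskip
Walks whose safety is in question start and end in arcs. Such a walk $W$ is
\emph{non-trivial} if a join occurs in it no later than a split. Then $W=LKM$, where the
\emph{heart} $K$ runs from the arc before the first join to the arc after the last split.
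The possibly empty \emph{wings} $L$ and $M$ have no join and no split, respectively.
Otherwise $W$ is \emph{trivial}, and its heart is formed by the arcs with no join before
them and no split after them.\footnote{In~\cite{Hydro}, the default ends of the heart for
walks without join or split arcs are printed interchanged. We use the reading that its
proofs rely on, which agrees with the defaults in~\cite{Cut}.}

The characterisations use no external result. The algorithms use the following standard
ones.

\begin{theorem}\label{thm:tools}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item \emph{(Walk covers)} In a graph with $O(n)$ nodes and $O(m)$ arcs, the least number
of walks covering all arcs can be found by condensing the strongly connected components
and solving a flow problem with capacities $O(m)$~\cite{NH}. This takes $O(mn)$
time~\cite{KRT,Orlin}, or alternatively $O(m^{3/2}\log^2 m)$ time~\cite{GR}.
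\item \emph{(Suffix trees~\cite{Farach,Gusfield})} From a list of strings over
$\{1,\dots,N\}$ of total length $O(N)$, all duplicates and all proper substrings of other
members can be removed in $O(N)$ time.
\end{enumerate}
\end{theorem}

\section{Hydrostructure}\label{sec:hydro}

Fix a walk $K=aZb$ with first arc $a$ and last arc $b$. Its \emph{interior} $Z$ starts and
ends in a node. We call a walk \emph{free} if it avoids $K$.

\begin{definition}[Hydrostructure~\cite{Hydro}]
Let $R^+(K)$ be the set of elements $x$ with a free $a$-$x$ walk, and $R^-(K)$ the set of
elements $x$ with a free $x$-$b$ walk. Put
\[
\vapor(K)=R^+(K)\cap R^-(K),\qquad \river(K)=G\setminus\bigl(R^+(K)\cup R^-(K)\bigr).
\]
The walk $K$ is \emph{avertible} if there is a free $a$-$b$ walk, and \emph{bridge-like}
otherwise.
\end{definition}

We omit the argument $K$ when it is clear. The other two parts, $\sea=R^+\setminus R^-$
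and $\cloud=R^-\setminus R^+$, will not be needed. Note that $aZ\subseteq R^+$ and
$Zb\subseteq R^-$, and that $K$ is avertible if $a=b$. The \river{} is
\emph{$k$-coverable} if at most $k$ walks inside it together contain all its arcs.

\paragraph{Properties.}
We have two sources of free walks.
\begin{enumerate}[nosep]
\item[(P)] A path starting in $b$ is free, because $K$ has $b$ in a position other than
the first. Symmetrically, a path ending in $a$ is free.
\item[(G)] If a walk is glued from pieces at elements outside $Z$, then every occurrence
of $K$ in it lies within one piece, since otherwise it would have a gluing point in its
interior. In particular, free pieces give a free walk.
\end{enumerate}

\smallskip
The first lemma limits where a free walk can go. The proofs for this section are in
Appendix~\ref{apx:hydro}.

\begin{lemma}[Cut]\label{lem:cut}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
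\item If $K$ is avertible, then $R^+=R^-=G$.
\item If $K$ is bridge-like, then it is a path and $\vapor=Z$. Moreover, $R^+$ is the set
reachable from $a$ in $G\setminus b$, and $R^-$ is the set reaching $b$ in $G\setminus a$.
\item A free walk from $x\notin R^-$ to $y\notin R^+$ lies inside the \river{}. In
particular, the \river{} elements on any free walk are consecutive.
\end{enumerate}
\end{lemma}

Thus the subgraph \vapor{} is a path exactly when $K$ is bridge-like. The second lemma
shows how much a free walk can cover. It applies to bridge-like and avertible walks alike.

\begin{lemma}[Tours]\label{lem:tours}
Let $a,b\notin Z$. There is a free $b$-$b$ walk $T^-$ that visits all of $R^-\setminus Z$
and, if $K$ has a join, all of $K$ from its first join onwards. Symmetrically, there is a
free $a$-$a$ walk $T^+$ that visits all of $R^+\setminus Z$ and, if $K$ has a split, all of
$K$ up to and including its last split.
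\end{lemma}

\paragraph{Implementation.}
Two graph searches compute the sets described in Lemma~\ref{lem:cut}(b), and their
intersection reveals whether $K$ is bridge-like.

\begin{theorem}\label{thm:compute}
The sets $R^+(K)$ and $R^-(K)$ can be found in $O(m)$ time.
\end{theorem}

\section{Safety in Circular Models}

Circular walks cannot stop inside a wing, so only the heart matters. For a non-trivial
heart, the tours cover $R^-$ and $R^+$. Hence one tour covers $G$ if the heart is
avertible, and two tours do so if the \river{} is empty (see Appendix~\ref{apx:circular}
for the proof).

\begin{theorem}[Circular Safety]\label{thm:circular}
Trivial walks are $k$-circular safe for all $k$. A non-trivial walk with heart $K$ is
\begin{enumerate}[label=(\alph*),nosep]
\item $1$-circular safe iff $\vapor(K)$ is a path;
\item $k$-circular safe, for $2\le k\le\infty$, iff $\vapor(K)$ is a path and
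$\river(K)\neq\emptyset$.
\end{enumerate}
\end{theorem}

\section{Safety in Linear Models}

A linear solution can get onto a walk at a join or by starting there, and it can get off
at a split or by ending there. We therefore call a node an \emph{entry} if it is a join or
$s$, and an \emph{exit} if it is a split or $t$. A \emph{pivot} of $W$ is an occurrence of
an arc in $W$ with no entry before it and no exit after it. Covering a pivot forces the
whole walk, so in particular single arcs are safe.

In the absence of a pivot, we start in $s$, make the tour $T^-$, cross the \river{}, make
the tour $T^+$, and end in $t$. The proofs for this section are in
Appendix~\ref{apx:linear}.

\begin{lemma}[Construction]\label{lem:construction}
Let $W=LKM$ be any decomposition of a walk without a pivot such that $L$ has no join, $M$
has no split, and $K=aZb$ with $a,b\notin Z$. If $\river(K)$ is $k$-coverable,
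$s\in R^-(K)\cup L$ and $t\in R^+(K)\cup M$, then $W$ is not $k$-st safe.
\end{lemma}

Walks that overlap themselves need no further construction, since the part between two
occurrences of an arc is avertible.

\begin{corollary}\label{cor:repeat}
If an arc $c$ occurs twice in $W$, and its head is an entry or its tail is an exit, then
$W$ is not $k$-st safe.
\end{corollary}

We can now treat trivial walks, hearts and wings in one statement.

\begin{theorem}[Linear Safety]\label{thm:linear}
Let $W$ have at least two arcs. If $W$ is non-trivial, let $W=LKM$ be its decomposition
into wings and heart. If it is trivial, let $K=W$ and let $L$ and $M$ be empty. Write
$K=aZb$. Then $W$ is $k$-st safe iff
\begin{enumerate}[label=(\alph*),nosep]
\item $\river(K)$ is not $k$-coverable, or
\item $s\notin R^-(K)\cup L$ and $t\notin Z\cap M$, or
\item $t\notin R^+(K)\cup M$ and $s\notin Z\cap L$, or
\item $W$ has a pivot.
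\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorems 6.1 and 6.2 of~\cite{Hydro}. An arc of a trivial heart occurs only
once in $W$ by (F1). So a pivot is exactly an arc of a trivial heart that is not
``$s$-$t$ suffix-prefix covered'' in the sense of~\cite{Hydro}, and for empty $L$ and $M$
we obtain Theorem~6.1 there. A non-trivial $W$ has no pivot. If (a) holds, both $K$ and $W$
are safe. Otherwise we read off the remaining cases of Theorem~6.2 there:
\begin{itemize}[nosep]
\item if $s\notin L$ and $t\notin M$, then $W$ is safe iff $K$ is safe;
\item if $s\in L$ and $t\notin M$, then $W$ is safe iff $t\notin R^+(K)$ and $s\notin Z$,
and symmetrically;
\item if $s\in L$ and $t\in M$, then $W$ is not safe.
\end{itemize}
\end{remark}

\section{Verification and Enumeration}\label{sec:algorithms}

Fix a model. In the circular models, let the entries be the joins and the exits be the
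splits. A \emph{core} is a walk $aZb$ whose first node is an entry and whose last node is
an exit. Every safe walk arises from a single arc or a safe core by forced extension, so
it suffices to find the longest safe cores. The proofs for this section are in
Appendix~\ref{apx:algorithms}.

Let $D$ consist of the arcs of a spanning out-tree and a spanning in-tree with a common
root, of two arcs entering each join, and of two arcs leaving each split. Then
$|D|=O(n)$, and $V\cup D$ is strongly connected.

\begin{lemma}\label{lem:sparse}
Every safe core $aZb$ is bridge-like and has $a,b\in D$.
\end{lemma}

Next, let $b$ be an arc leaving a split $v$, and let $S_b$ be the set reachable from $v$ in
$G\setminus b$. We grow a path $P_b$ backwards from $b$. As long as the tail of its first
arc is not yet on the path and has exactly one incoming arc in $S_b$, we prepend that node
and that arc. The path $P_b$ holds all candidates ending in $b$. Shortening a candidate
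quickly makes it safe, because all but at most one of the dropped joins give the \river{}
a new outlet.

\begin{lemma}\label{lem:suffixes}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item A walk $K=aZb$ is bridge-like iff it is a suffix of $P_b$. In that case
$R^+(K)=S_b$.
\item If such a suffix misses at least $j+2$ joins of $P_b$, where $j\ge0$, then
$\river(K)$ is not $j$-coverable.
\end{enumerate}
\end{lemma}

Only the first few candidates for each $b\in D$ therefore need to be tested.

\begin{theorem}\label{thm:algorithms}
In the circular models, and in the linear models with $k=1$ or $k\ge m$, safety can be
verified in $O(m)$ time and all maximal safe walks can be listed in $O(mn)$ time. In the
other linear models the bounds are $O(mn)$ and
$O(m^{3/2}n\log^3m)\subseteq O(m^2n)$, respectively. In every model the maximal safe walks
have total length $O(mn)$.
\end{theorem}

\section{Conclusion}

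Safety in the circular and linear models follows from two properties of the walks that
avoid a given walk. They meet its \river{} in at most one stretch, and they can be glued
anywhere outside its interior. The hydrostructure of~\cite{Hydro} remains the certificate,
but its finer structure is not needed, either for the characterisations or for
enumeration within the same time bounds.

\appendix

\section{Hydrostructure Proofs}\label{apx:hydro}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
(a) Continue a free $a$-$b$ walk by a path from $b$ to any element. This adds no
occurrence of $b$, and hence none of $K$. So $R^+=G$, and by symmetry $R^-=G$.

(b) An $a$-$b$ path contains $K$, so $K$ is a path. If $R^+\cap R^-$ had an element outside
$Z$, gluing there would give a free $a$-$b$ walk by (G). Finally, a walk starting in $a$ is
free iff it avoids $b$. This describes $R^+$, and $R^-$ is symmetric.

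(c) By (a), $K$ is bridge-like. The walk avoids $b$, because $x\notin R^-$. If it met
$R^+$, it would stay in $R^+$ by (b), contradicting $y\notin R^+$. By symmetry it does not
meet $R^-$ either.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tours}]
For each $x\in R^-\setminus Z$, glue a $b$-$x$ path to a free $x$-$b$ walk. The result is
free by (P) and (G).

If $K$ has a join, write $K=XcY$, where $Y$ starts in the first join. Let $c'\neq c$ be
another arc entering that join, and take a $b$-$c'$ path followed by $Y$. Since
$b\notin Z$, this walk has $b$ only at its two ends, so it could contain $K$ only as a
suffix. But it ends in $c'Y$ and $K$ ends in $cY$, so it is free.

Gluing all these $b$-$b$ walks at $b$ gives $T^-$, which is free by (G). The walk $T^+$ is
symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
If $K$ is not a path, which shows within its first $n+m+1$ elements, then $R^+=R^-=G$.
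Otherwise compute the set $X$ reachable from $a$ in $G\setminus b$, and the set $Y$
reaching $b$ in $G\setminus a$. If $K$ is bridge-like, then $R^+=X$, $R^-=Y$ and
$X\cap Y=Z$. If $K$ is avertible, then the interior of a shortest free $a$-$b$ walk lies in
$X\cap Y$. It does not lie in $Z$, as the path $K$ is the only $a$-$b$ walk with interior
in $Z$. So testing $X\cap Y=Z$ decides which case of Lemma~\ref{lem:cut} applies.
\end{proof}

\section{Safety in Circular Models}\label{apx:circular}

\begin{proof}[Proof of Theorem~\ref{thm:circular}]
By (F2), a circular walk contains a trivial walk once it contains an arc of its heart, and
it contains a non-trivial walk once it contains its heart. So it remains to consider a
non-trivial heart $K=aZb$.

$(\Leftarrow)$ Let $K$ be bridge-like. A single arc-covering circular walk contains an
$a$-$b$ walk, and hence $K$. If moreover the \river{} is non-empty, then it is a non-empty
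proper subset of the connected graph $G$. So there are an arc and an endpoint of it of
which exactly one is in the \river{}. A circular walk covering this arc leaves and
re-enters the \river{}, and contains $K$ by Lemma~\ref{lem:cut}(c).

$(\Rightarrow)$ Let $K$ be avertible, and first assume $a,b\notin Z$. Since $Z$ starts in a
join, $T^-$ visits all of $R^-=G$. Its periodic repetition is free by (G), so $K$ is not
safe for any $k$. If $a\in Z$, apply this argument to the prefix of $K$ that ends in the
second occurrence of $a$. This prefix is avertible and its interior starts in a join. The
case $b\in Z$ is symmetric.

Finally, let $K$ be bridge-like, hence a path, and let the \river{} be empty. Then $T^-$
and $T^+$ give two free circular walks covering $R^-\cup R^+=G$, so $K$ is not safe for
$k\ge2$.
\end{proof}

\section{Safety in Linear Models}\label{apx:linear}

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
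Take at most $k$ walks inside the \river{} that cover its arcs. They are disjoint from $K$.
To each of them, glue a path from $b$ in front and a path to $a$ behind. By (P) and (G),
this gives free $b$-$a$ walks $Q_i$. If the \river{} has no arcs, we take instead a single
$b$-$a$ path $Q_1$.

If $s$ occurs in $LK$, let $A$ be the suffix of $LK$ starting in the first occurrence of
$s$. Otherwise $s\in R^-$, and we let $A$ be a free $s$-$b$ walk. Define an $a$-$t$ walk $B$
symmetrically, and consider the $s$-$t$ walks
\begin{equation}\label{eq:solution}
A\cdot T^-\cdot Q_i\cdot T^+\cdot B .
\end{equation}

\emph{They avoid $W$.} By (G), an occurrence of $K$ lies within one of the five pieces, and
that piece is not free. By symmetry we may assume that it is $A$, chosen as a suffix of
$LK$. As $A$ starts in a node, it is shorter than $LK$. So there is no room for $L$ before
this occurrence.

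\emph{They cover all arcs.} An arc outside $Z$ is in $R^-$, in the \river{} or in $R^+$, and
so lies on $T^-$, on some $Q_i$ or on $T^+$. An arc of $Z$ is not a pivot, so by symmetry
we may assume that an entry precedes it in $W$. If this entry is $s$, the arc lies on $A$.
If it is a join, then it is not in $L$, and the arc lies on $T^-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:repeat}]
By symmetry, let the head of $c$ be an entry. Take a subwalk $K=cYc$ of $W$ with
$c\notin Y$. Its first arc is followed by a split by (F1), and its other arcs are preceded
by an entry, so it has no pivot. It is avertible, so $R^+(K)=R^-(K)=G$. By
Lemma~\ref{lem:construction} with empty $L$ and $M$, the walk $K$ is not safe, and then
neither is $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
$(\Rightarrow)$ Suppose that (a)--(d) all fail. If $s\in Z\cap L$, then $s$ occurs twice in
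$W$ and is not a join. Its only incoming arc then occurs twice, and
Corollary~\ref{cor:repeat} applies. The case $t\in Z\cap M$ is symmetric. Otherwise the
failure of (b) and (c) means that $s\in R^-\cup L$ and $t\in R^+\cup M$. So
Lemma~\ref{lem:construction} applies, unless some $c\in\{a,b\}$ lies in $Z$.

In this last case, if $W$ is non-trivial, Corollary~\ref{cor:repeat} applies to $c$. If $W$
is trivial, write $W=L'(cYc)M'$ with $c\notin Y$. By (F1), $Y$ has a split and a join, so
by triviality $L'$ has no join and $M'$ has no split. As $cYc$ is avertible,
Lemma~\ref{lem:construction} applies to this decomposition. In all cases $W$ is not safe.

$(\Leftarrow)$ Suppose (d). By (F2), an occurrence of the pivot in an $s$-$t$ walk extends
to an occurrence of $W$, since the $s$-$t$ walk can neither start in the part of $W$ before
the pivot nor end in the part after it.

Under each of (a)--(c), $K$ is bridge-like by Lemma~\ref{lem:cut}(a). We claim that
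$L\subseteq R^+$. Indeed, if $L$ is non-empty, then $K$ has a split and $T^+$ is closed.
Repeating it gives arbitrarily long free $a$-$a$ walks, and by (F2) the long ones end in
$La$. Symmetrically, $M\subseteq R^-$. By (F2) it now suffices to find, in any given
solution, a walk $XKY$ such that $X$ is not a suffix of $L$ and $Y$ is not a prefix of $M$.

Suppose (a). On some walk of the solution the \river{} elements are not consecutive, since
otherwise the \river{} would be $k$-coverable. By Lemma~\ref{lem:cut}(c), this walk has the
form $XKY$ where both $X$ and $Y$ meet the \river{}. Neither $L$ nor $M$ does.

Suppose (c); the case (b) is symmetric. If $s\in L$, let $c$ be the arc of $L$ entering
$s$, and note that $c\notin aZ$ because $s\notin Z$. If $s\notin L$, let $c=a$. In both
cases $c\in R^+\setminus Z=R^+\setminus R^-$. Take a walk of the solution that covers $c$.
By Lemma~\ref{lem:cut}(c), its part from $c$ to $t$ contains $K$. Write the walk as $XKY$
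accordingly. As $Y$ ends in $t\notin M$, it is not a prefix of $M$. As $X$ starts in $s$,
it is not a suffix of $L$ if $s\notin L$. If $s\in L$, then $X$ returns to $s$ through $c$.
So it has a join by (F1), and again it is not a suffix of $L$.
\end{proof}

\section{Implementation Details}\label{apx:algorithms}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
In the circular models a safe core is a non-trivial heart, and is bridge-like by
Theorem~\ref{thm:circular}. In the linear models it has no pivot, and $a,b\notin Z$ by
Corollary~\ref{cor:repeat}. Lemma~\ref{lem:construction} then yields
\begin{equation}\label{eq:core}
\river\neq\emptyset\quad\text{or}\quad s\notin R^-\quad\text{or}\quad t\notin R^+,
\end{equation}
so it is bridge-like as well.

Suppose that $b\notin D$. Then $G\setminus b$ is strongly connected, so
Lemma~\ref{lem:cut}(b) gives $R^+=G\setminus b$ and $R^-=Zb$. If the head of $a$ is a join,
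then some arc $a'\in D\setminus\{a\}$ enters it. This arc is in $R^-$, but it is neither
$b$ nor on the path $Z$, a contradiction. Otherwise the model is linear and the head of $a$
is $s$, which contradicts~\eqref{eq:core}. Hence $b\in D$, and by symmetry $a\in D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:suffixes}]
(a) A path from an element of $S_b$ to $v$ avoids $b$. So from every element of $S_b$, the
set reachable in $G\setminus b$ is exactly $S_b$.

Let $K$ be bridge-like. The free $a$-$a$ walk $T^+$ avoids $b$ and visits $v$, so
$a\in S_b$ and $R^+=S_b$. Any arc other than $a$ that enters a node of $Z$ is in $R^-$. If
it is also in $S_b$, then it is in $\vapor=Z$. As $K$ is a path, each node of $Z$ thus has
exactly one incoming arc in $S_b$, namely its predecessor on $K$. So $K$ is a suffix of
$P_b$.

Conversely, let $K$ be a suffix of $P_b$. An $a$-$b$ walk stays in $S_b$ until it first
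uses $b$. Read backwards from there, it is forced to follow the path $K$ all the way to
$a$. So $K$ is bridge-like.

(b) A missed join $u$ is in $R^+\setminus Z$, and hence not in $R^-$. By the construction
of $P_b$, it has an incoming arc $e\notin S_b=R^+$. Unless $e=b$, every $e$-$b$ walk
continues through $u$, so $e\notin R^-$. Thus at least $j+1$ arcs of the \river{} have
their heads outside it. A walk inside the \river{} contains at most one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithms}]
\emph{Extensions.} For a walk $X$ from arc to arc, obtain $U(X)$ as follows. While the tail
of the first arc is not an entry, prepend that node and its only incoming arc. Extend
forwards symmetrically. By (F1), at most $n$ arcs are added on each side. Every occurrence
of $X$ in a solution extends to one of $U(X)$, so $U$ preserves safety. Also, if $X'$
contains $X$, then $U(X')$ contains $U(X)$.

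A walk with a pivot $e$ is contained in $U(e)$. In a walk without a pivot, some entry
occurs no later than some exit. It is then contained in $U(K)$, where $K$ is its subwalk
from the arc before the first entry to the arc after the last exit. Thus every safe walk is
contained in $U(X)$ for an arc or a safe core $X$. Safe cores are paths by
Lemma~\ref{lem:sparse}, so a safe walk has at most $3n+1$ arcs.

\emph{Verification.} Reject longer walks, and otherwise evaluate
Theorem~\ref{thm:circular} or~\ref{thm:linear} using Theorem~\ref{thm:compute}. This takes
$O(m)$ time, apart from deciding whether the \river{} is $k$-coverable. For that, turn the
\river{} into a graph by replacing all missing tails with a new source and all missing
heads with a new sink, and delete isolated nodes. If there are no arcs, or if $k\ge m$, the
answer is yes. For $k=1$ it is yes iff contracting the strongly connected components,
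keeping parallel arcs between them, leaves a path. This is checked in $O(m)$ time. For
other $k$ we use Theorem~\ref{thm:tools}(a).

\emph{Enumeration, for circular models and for $k<m$.} For each $b\in D$ we collect safe
walks such that every safe core ending in $b$ is a suffix of one of them.
\begin{itemize}
\item Suppose that the tail of $b$ is a split. Compute $P_b$ in $O(m)$ time, and let
$K_0,K_1,\dots$ be the cores among its suffixes, longest first. By
Lemmas~\ref{lem:sparse} and~\ref{lem:suffixes}(a), they include all safe cores ending in
$b$. If $K_i$ is safe then so are all later ones, and we collect the first safe one, if
any. Note that $K_i$ misses $i$ entries of $P_b$.

In a circular model, $K_2$ is therefore safe if it exists, by
Lemma~\ref{lem:suffixes} with $j=0$ and Theorem~\ref{thm:circular}. So $O(1)$ tests
suffice. In a linear model, $K_{k+3}$, if it exists, misses at least $k+2$ joins, so its
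\river{} is not $k$-coverable. By Lemma~\ref{lem:cut}(c), no $k$ walks avoiding it cover
$G$, so it is safe. A binary search needs $O(\log(k+1))$ tests.

\item Otherwise $b$ can end a core only if the model is linear and $b$ is the only arc
leaving $t$. For this one arc, test one $a$-$b$ path for each $a\in D$, and collect the
safe ones. No safe core is missed, since a bridge-like walk is the only path between its
ends.
\end{itemize}
We have collected $O(n)$ safe paths, using $O(n)$ tests in a circular model and
$O(n\log(k+1))$ tests in a linear one. Now list $U(X)$ for every collected path $X$ and
every arc $X$. These are $O(m)$ safe walks of length $O(n)$, and every safe walk is
contained in one of them. Theorem~\ref{thm:tools}(b) extracts the maximal ones in $O(mn)$
time. A test costs $O(m^{3/2}\log^2m)$ in the linear models with $1<k<m$, and $O(m)$
otherwise, which gives the stated bounds.

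\emph{Enumeration, for linear models with $k\ge m$.} Every solution includes one with at
most $m$ walks, so we may take $k=\infty$. Add a new arc $\rho$ from $t$ to $s$. Linking
the walks of a finite solution by $\rho$ gives an arc-covering circular walk of
$G\cup\{\rho\}$, and cutting such a circular walk at $\rho$ gives a solution. Hence a walk
of $G$ is $\infty$-st safe iff it is $1$-circular safe in $G\cup\{\rho\}$. We list the
maximal safe walks of the latter model, cut them at $\rho$, and apply
Theorem~\ref{thm:tools}(b), all in $O(mn)$ time.
\end{proof}

\end{document}
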